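\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\textup{P}}
\newcommand{\E}{\textup{E}}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title{A short proof for noisy sorting without resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ items have a hidden linear order, that each pair can be
compared only once, and that the comparisons are independently correct with
probability at least $1/2+\ga$. Braverman and Mossel proved that an ordering
that contradicts as few comparisons as possible can be found, with high
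probability, in time $n^{O(\ga^{-4})}$ and with $O_\ga(n\log n)$ comparisons.
They also proved that every such ordering has maximum dislocation $O(\log n)$
and total dislocation $O(n)$.

We give a short, self-contained proof of these results. The dislocation bounds
follow from two union bounds and a look at the item that has moved farthest.
The algorithm is deterministic and consists of repeated longest-path
computations. For fixed $\ga$, the proof also shows that time $n^{2+o(1)}$
suffices.
\end{abstract}

\section{Introduction}

This paper is about sorting with comparisons that may be wrong and cannot be
repeated. A chess tournament in which every two players meet once is an
example. The stronger player is more likely to win, but the results will
usually contain cycles, and one would like a ranking with the fewest upsets.
For arbitrary results this is a hard problem. Braverman and Mossel~\cite{BM08}
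showed that it can be solved exactly, in polynomial time, when the results are
a noisy view of a true order. Our purpose is to give a simpler proof of their
theorem.

\subsection{The Sorting Model}

The items $a_1,\ldots,a_n$, $n\ge2$, carry an unknown \emph{true order} $<$,
which is fixed before the comparisons are drawn. Let $0<\ga\le 1/2$.

\begin{definition}
The comparison of distinct items $x,y$ has an outcome
$q(x,y)=-q(y,x)\in\{+1,-1\}$. Outcomes for different unordered pairs are
independent, and $\P[q(x,y)=+1]\ge 1/2+\ga$ whenever $x>y$.
\end{definition}

The error probability may vary from pair to pair. We put $q(x,x)=0$, and
$q(x,Y)=\sum_{y\in Y}q(x,y)$ for a set $Y$.

\begin{definition}
An \emph{ordering} $\si$ of a set $S$ of items assigns to each $x\in S$ a
distinct position $\si(x)\in\{1,\ldots,|S|\}$. Its \emph{score} is
\[
s(\si)=\sum_{x,y\in S:\ \si(x)>\si(y)}q(x,y),
\]
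and $\si$ is \emph{optimal} if no ordering of $S$ has a higher score. The
problem of \emph{noisy sorting without resampling (NSWR)} asks for an optimal
ordering of all $n$ items.
\end{definition}

When all error probabilities equal $1/2-\ga$, the optimal orderings are the
maximum likelihood estimates of the true order.

\subsection{Related Sorting Models and Results}

With worst-case $q$, maximizing the score is the feedback arc set problem in
tournaments. It is NP-hard~\cite{ACN,Alon} and has a polynomial time
approximation scheme~\cite{KMS}. If comparisons can be repeated with fresh
errors, then $O(n\log n)$ of them recover the true order itself~\cite{FRPU}.

The closest work to ours is~\cite{BM08} and its longer version~\cite{BM09},
which follows the same route and also treats more general signals and the
Mallows model. Later algorithms achieve logarithmic dislocation much faster,
provided that the error probability is small enough. See Klein, Penninger,
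Sohler and Woodruff~\cite{KPSW}, and Geissmann, Leucci, Liu and
Penna~\cite{GLLP}, who take time $O(n\log n)$ for a common error probability
below $1/4$. Those algorithms do not aim at an optimal ordering. For that task,
the account in~\cite{GLLP} still quotes the bound of~\cite{BM08}, and we know
of no other proof of it.

\subsection{Main Results}

The three theorems below are those of~\cite{BM08}, with randomized algorithms
replaced by deterministic ones. Fix $\be>0$ and put
\begin{equation}\label{eq:par}
L=(\be+5)\ln n,\qquad \la=\ln(4/\ga^2),\qquad
D=\bigl\lceil\, 80\,(\ga^{-2}L+\ga^{-4}\la)\,\bigr\rceil .
\end{equation}
Note that $\la>1$, and that $D=O(\log n)$ for fixed $\be$ and $\ga$.

\begin{theorem}\label{thm:sort}
There is a deterministic algorithm that, given $\be$ and $\ga$, runs in time
$n^{O((\be+1)\ga^{-4})}$ and solves NSWR with probability at least
$1-n^{-\be}$.
\end{theorem}

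\begin{theorem}\label{thm:dist}
Let $\pi(x)$ be the true rank of $x$. With probability at least $1-n^{-\be}$,
every optimal ordering $\si$ of the $n$ items satisfies
\[
\sum_x|\si(x)-\pi(x)|\le 2\ga^{-2}(\la n+L)
\qquad\text{and}\qquad
\max_x|\si(x)-\pi(x)|\le D .
\]
For fixed $\be$ and $\ga$ these bounds are $O(n)$ and $O(\log n)$.
\end{theorem}

\begin{theorem}\label{thm:sampling}
The guarantees of Theorem~\ref{thm:sort} can be met by an algorithm that reads
at most $29Dn\le C(\be,\ga)\,n\log n$ comparisons.
\end{theorem}

The proof has a by-product that we have not seen in the literature: for fixed
$\be$ and $\ga$, the running time can be lowered to $n^{2+o(1)}$
(Corollary~\ref{cor:fast}).

Our only outside tool is the Hoeffding--Azuma inequality~\cite{Hoeffding,Azuma}.
If $X_1,\ldots,X_m$ are $[-1,1]$-valued and adapted to a filtration
$(\mathcal F_t)$, then for $u\ge0$
\begin{equation}\label{eq:hoef}
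\P\Bigl[\sum_{t=1}^m\bigl(X_t-\E[X_t\mid\mathcal F_{t-1}]\bigr)\le -u\Bigr]
\le e^{-u^2/(2m)} .
\end{equation}
Independence enters only through~\eqref{eq:hoef}. So, as in~\cite{BM08}, it is
enough that each comparison be correct with probability at least $1/2+\ga$
conditionally on all the others.

\subsection{Techniques}

We keep the plan of Braverman and Mossel: show that optimal orderings are close
to the truth, then insert the items one at a time and restore optimality by
dynamic programming. We also use their observation that one long jump forces
many items across a cut, and hence quadratically many inversions. It appears
in~\cite{BM08} and, in a form closer to ours, in the analysis of the Mallows
model in~\cite{BM09}.

The main simplification is in Section~\ref{sec:dist}. The proof in~\cite{BM08}
classifies positions as good or bad, studies a maximal bad interval, selects
disjoint jumps in it by a Vitali covering argument, and adds up their effects.
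We look only at the largest jump, of length $\Delta$ say. Since nothing moves
farther, all the inversions that it forces lie in a window of $2\Delta$
positions. There are $\Omega(\ga^2\Delta^2)$ of them, whereas an optimally
ordered window of this size has only $O_\ga(\Delta+\log n)$.

The algorithm also needs less analysis. We try every position for the new item,
so Theorem~\ref{thm:sort} requires no estimate of where it belongs
(Section~\ref{sec:alg}). The divide-and-conquer program of~\cite{BM08} is
replaced by the standard recursion over prefix sets~\cite{HK}, which has been
used for tournaments in~\cite{Feige,KS} (Section~\ref{sec:presorted}). In
Section~\ref{sec:query}, a monotonicity remark replaces the random insertion
order and its concentration argument.

\subsection{Distances between rankings}

Write $[t]=\{1,\ldots,t\}$, which is empty for $t\le0$, and let $[i,j]$ denote
an interval of integers. For orderings of the same set $S$, let
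$\|\si-\tau\|=\max_x|\si(x)-\tau(x)|$. Let $\pi_S$ be the true ordering of $S$.
The \emph{dislocation} of $\si$ is $\|\si-\pi_S\|$. A \emph{prefix} of $\si$ is
the set of items in its first $t$ positions, for some $t\ge0$.

An \emph{inversion} is a pair that $\si$ and $\pi_S$ order differently, and
$\inv(\si)$ is the number of inversions. The difference $\si(x)-\pi_S(x)$ is
the number of larger items before $x$ minus the number of smaller items after
$x$. This gives the familiar bound~\cite{DG}
\begin{equation}\label{eq:dg}
\sum_{x\in S}|\si(x)-\pi_S(x)|\le 2\inv(\si).
\end{equation}

\section{Sorting a presorted list}\label{sec:presorted}

The best ordering near a given one is a longest path in a small acyclic graph.

\begin{lemma}\label{lem:dp}
Given an ordering $\rho$ of $m$ items and an integer $r\ge1$, one can maximize
$s(\si)$ subject to $\|\si-\rho\|\le r$ in time $m\,2^{O(r)}$. Only pairs that
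are fewer than $2r$ positions apart in $\rho$ are compared.
\end{lemma}

\begin{proof}
Name the items $1,\ldots,m$ by their positions in $\rho$. Call $X\subseteq[m]$
\emph{admissible} if
\[
[\,|X|-r\,]\subseteq X\subseteq[\,|X|+r\,].
\]
There are at most $(m+1)4^r$ admissible sets, and $\|\si-\rho\|\le r$ if and
only if all prefixes of $\si$ are admissible. Whenever $i\notin X$ and both $X$
and $X\cup\{i\}$ are admissible, draw an arc $X\to X\cup\{i\}$ of weight
$\sum_{j\in X,\,j>i}q(i,j)$. The paths from $\emptyset$ to $[m]$ correspond to
the orderings $\si$ with $\|\si-\rho\|\le r$. Reversing a pair $i<j$ adds
$2q(i,j)$ to the score, so the path of $\si$ has weight $(s(\si)-s(\rho))/2$.
It remains to find a longest path, which takes one pass through the graph.
Each vertex has $O(r)$ outgoing arcs, and each term $q(i,j)$ in their weights
has $|X|-r<i<j\le|X|+r$.
\end{proof}

\section{The Discrepancy between the true order and Optima}\label{sec:dist}

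Throughout this section $S$ is a fixed set of $m\le n$ items. We name the items
by their true ranks in $S$, so that $S=[m]$.

\subsection{Average proximity}

\begin{lemma}\label{lem:inv}
The following fails with probability at most $n^2e^{-L}$. For every interval
$I\subseteq[m]$, every optimal ordering of a subset of $I$ has at most
$\ga^{-2}(\la|I|+L)$ inversions.
\end{lemma}

\begin{proof}
Fix $I$ and let $M=\ga^{-2}(\la|I|+L)$. For an ordering $\tau$ of
$U\subseteq I$, the difference $s(\pi_U)-s(\tau)$ is twice a sum of
$\inv(\tau)$ independent signs, each of mean at least $2\ga$. If
$\inv(\tau)>M$, then~\eqref{eq:hoef} gives
\[
\P[\tau\text{ is optimal}]\le e^{-2\ga^2\inv(\tau)}
\le e^{-\ga^2M}\,e^{-\ga^2\inv(\tau)} .
\]
An ordering of $U$ is determined by recording, for each item, how many smaller
items follow it. These numbers add up to $\inv(\tau)$. Hence
\[
\sum_{U\subseteq I}\ \sum_{\tau}e^{-\ga^2\inv(\tau)}
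\le 2^{|I|}\bigl(1-e^{-\ga^2}\bigr)^{-|I|}\le (4/\ga^2)^{|I|}=e^{\la|I|}.
\]
So the claim fails for $I$ with probability at most
$e^{-\ga^2M+\la|I|}=e^{-L}$. There are at most $n^2$ intervals.
\end{proof}

\subsection{Pointwise proximity}

The second union bound says that each item loses clearly to any long run of its
immediate successors, and wins clearly against any long run of its immediate
predecessors.

\begin{lemma}\label{lem:drift}
The following fails with probability at most $n^2e^{-L}$. For all $x\in[m]$ and
all integers $d\ge D$,
\[
q(x,[x+1,x+d])\le-\ga d\quad\text{if }x+d\le m,\qquad
q(x,[x-d,x-1])\ge\ga d\quad\text{if }x-d\ge1 .
\]
\end{lemma}

\begin{proof}
There are fewer than $n^2$ inequalities. The two sums have mean at most
$-2\ga d$ and at least $2\ga d$, respectively. By~\eqref{eq:hoef}, each
inequality fails with probability at most $e^{-\ga^2d/2}\le e^{-L}$.
\end{proof}

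Call $S$ \emph{regular} if the conclusions of Lemmas~\ref{lem:inv}
and~\ref{lem:drift} both hold. The rest of the argument is deterministic.

\begin{lemma}\label{lem:main}
If $S$ is regular, then every optimal ordering of $S$ has dislocation at most
$D$.
\end{lemma}

\begin{proof}
Let $\si$ be optimal, with dislocation $\Delta$. Let $P_t$ be its prefix of
size $t$, and let
\[
c_t=|P_t\setminus[t]|=|[t]\setminus P_t|
\]
be the number of items that cross the cut after position $t$ in each direction.

\emph{Few items cross any cut.} Consider the items whose positions lie in
$[t-\Delta+1,t+\Delta]$. They are optimally ordered by $\si$, because
rearranging consecutive items affects no other pair. By the definition of
$\Delta$, they all belong to $[t-2\Delta+1,t+2\Delta]$, and they include every
item that crosses the cut. Each item of $P_t\setminus[t]$ forms an inversion
with each item of $[t]\setminus P_t$. Lemma~\ref{lem:inv} therefore gives
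\begin{equation}\label{eq:cut}
c_t^2\le\ga^{-2}(4\la\Delta+L)\qquad\text{for every }t.
\end{equation}

\emph{The farthest item can be moved back.} Suppose that $\Delta>D$. Then
$L\le\la\Delta$, so $c_t\le\ga^{-1}\sqrt{5\la\Delta}$ for every $t$. Choose $x$
with $|\si(x)-x|=\Delta$. By left--right symmetry we may assume that
$\si(x)=x+\Delta$. Moving $x$ to position $x+1$ changes the score by
$-2q(x,P_{x+\Delta}\setminus P_x)$, and this change cannot be positive. Since
$|q(x,P_t)-q(x,[t])|\le2c_t$ for every $t$, Lemma~\ref{lem:drift} gives
\begin{align*}
0\le q(x,P_{x+\Delta})-q(x,P_x)
&\le q(x,[x+1,x+\Delta])+2c_{x+\Delta}+2c_x\\
&\le-\ga\Delta+4\ga^{-1}\sqrt{5\la\Delta}.
\end{align*}
Thus $\Delta\le80\ga^{-4}\la\le D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
The set of all items is regular except with probability
$2n^2e^{-L}\le n^{-\be}$. The first bound then follows from~\eqref{eq:dg} and
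Lemma~\ref{lem:inv} with $I=[n]$. The second is Lemma~\ref{lem:main}.
\end{proof}

\section{The algorithm}\label{sec:alg}

Let $S_k=\{a_1,\ldots,a_k\}$, and let $\si_1$ be the only ordering of $S_1$.
For $k=2,\ldots,n$ the algorithm does the following.
\begin{quote}
For each of the $k$ ways to insert $a_k$ into $\si_{k-1}$, apply
Lemma~\ref{lem:dp} to the resulting ordering with $r=2D+1$. Let $\si_k$ be an
output of highest score.
\end{quote}
It returns $\si_n$.

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
The sets $S_k$ do not depend on the comparisons, so all of them are regular
except with probability $2n^3e^{-L}\le n^{-\be}$. Assume that they are. We show
by induction that $\si_k$ is optimal.

If $\si_{k-1}$ is optimal, then its dislocation is at most $D$ by
Lemma~\ref{lem:main}. One of the orderings $\rho$ that we try has $a_k$ at its
true rank in $S_k$. The insertion increases the position and the rank of each
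old item by $0$ or $1$, so $\rho$ has dislocation at most $D+1$. By
Lemma~\ref{lem:main} again, every optimal ordering of $S_k$ is within distance
$2D+1$ of $\rho$. The call on $\rho$ therefore returns an optimal ordering, and
so $\si_k$ is optimal.

The running time is $n^{O(1)}2^{O(D)}$. If $n\ge\ga^{-4}$, then $n\ge16$ and
$\la\le\ln(4\sqrt n)\le\ln n$, so $D=O((\be+1)\ga^{-4}\ln n)$, as required. If
$n<\ga^{-4}$, we instead apply Lemma~\ref{lem:dp} once with $r=n$, which solves
the problem in time $2^{O(\ga^{-4})}$.
\end{proof}

\section{Query Complexity}\label{sec:query}

Theorems~\ref{thm:sort} and~\ref{thm:dist} are now proved. To save comparisons,
we choose a single position for each new item by noisy binary search. Lemmas of
the following kind are proved in~\cite{BM08,GLLP}, building on the search trees
of~\cite{FRPU}. We use instead the multiplicative-weights search that goes back
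to Burnashev and Zigangirov~\cite{BZ}; see also Karp and Kleinberg~\cite{KK}.
The update rule, and the idea of reading the answer off the list of queried
locations, are as in Gretta and Price~\cite{GP}.

\begin{lemma}\label{lem:search}
Let $\tau$ be a fixed ordering of $m<n$ items with dislocation at most $D$. Let
$x$ be another item, and let $u$ be the number of items of $\tau$ that are
smaller than $x$. With at most $D$ comparisons, all involving $x$, and in time
$nD^{O(1)}$, one can compute $v\in[0,m]$ such that $|v-u|<3D$ except with
probability $e^{-L}$.
\end{lemma}

\begin{proof}
Pad $\tau$ with dummy items $-\infty$ on the left and $+\infty$ on the right,
whose comparisons with $x$ we answer ourselves. For $j\in W=[-2,m+2]$, let
block $j$ consist of the positions $jD+1,\ldots,(j+1)D$. Put
$z=\lfloor u/D\rfloor$. All items in blocks $j\le z-2$ are smaller than $x$,
and all items in blocks $j\ge z+2$ are larger.

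Start with weights $w_j=1$ for $j\in W$. In round $t=1,\ldots,D$, let $i_t$ be
a weighted median of $W$. Put $h_t(j)=-1$ for $j<i_t$ and $h_t(j)=1$ for
$j>i_t$. Since $i_t$ is a median, we can choose $h_t(i_t)\in[-1,1]$ so that
$\sum_jw_jh_t(j)=0$. Read $\xi_t=q(x,y)$, where $y$ is the $t$-th item of block
$i_t$; this item has not been used before. Multiply each $w_j$ by
$1+\ga\xi_th_t(j)/2$.

The total weight always equals $|W|\le e^L$, so no weight exceeds $e^L$. Since
$\ln(1+a)\ge a-a^2$ for $|a|\le1/2$, taking the logarithm of the final $w_j$
gives
\begin{equation}\label{eq:regret}
\sum_{t=1}^D\xi_th_t(j)\le\frac{\ga D}2+\frac{2L}{\ga}
\qquad\text{for every }j\in W.
\end{equation}
The same bound then holds for $\sum_t\xi_tg_t$, where
$g_t=\frac12\bigl(h_t(z-2)+h_t(z+2)\bigr)$.

If $|i_t-z|\le1$, then $g_t=0$. Otherwise $g_t$ is zero or has the sign of the
correct answer in round $t$, and $|g_t|=1$ if $|i_t-z|\ge3$. Thus, given the
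past, $\xi_tg_t$ has nonnegative mean in every round, and mean at least $2\ga$
in the rounds with $|i_t-z|\ge3$. Let $N$ be the number of these rounds.
By~\eqref{eq:hoef} and~\eqref{eq:regret}, except with probability $e^{-L}$,
\[
2\ga N\le\frac{\ga D}2+\frac{2L}\ga+\sqrt{2DL}<\ga D,
\]
where the last step uses $L\le\ga^2D/80$. So $N<D/2$, and a median $i$ of
$i_1,\ldots,i_D$ satisfies $|i-z|\le2$. Return the point $v$ of $[0,m]$ nearest
to $iD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
If $n<\ga^{-4}$, there are fewer than $Dn$ comparisons in all, and we proceed
as before. Otherwise we change stage $k$ as follows. Compute $v$ by
Lemma~\ref{lem:search} with $\tau=\si_{k-1}$ and $x=a_k$. Form $\rho$ by
inserting $a_k$ after the first $v$ items, and obtain $\si_k$ from
Lemma~\ref{lem:dp} with $r=4D$. The running time remains $n^{O(1)}2^{O(D)}$.

The ordering $\si_{k-1}$ depends only on comparisons inside $S_{k-1}$.
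Conditionally on these, Lemma~\ref{lem:search} applies whenever $\si_{k-1}$ has
dislocation at most $D$. Hence, except with probability
$2n^3e^{-L}+ne^{-L}\le n^{-\be}$, all the $S_k$ are regular and every search
started from such an ordering succeeds. On this event we argue by induction as
before. If $\si_{k-1}$ is optimal, then $\rho$ has dislocation at most $3D$.
It is therefore within distance $4D$ of an optimal ordering, and $\si_k$ is
optimal.

We count the comparisons on the same event, storing each answer so that no pair
is read twice. The searches read at most $Dn$. Suppose that Lemma~\ref{lem:dp}
compares $a_i$ and $a_j$ at stage $k$, where $i<j\le k$. Their positions in
$\rho$ differ by less than $8D$, so their true ranks in $S_k$ differ by less
than $14D$. Deleting other items can only bring two ranks closer, so their true
ranks in $S_j$ also differ by less than $14D$. For each $j$ this leaves at most
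$28D$ choices of $i$, over all stages together. The total is at most $29Dn$,
and we stop the algorithm if it ever asks for more.
\end{proof}

Finally, inequality~\eqref{eq:cut} shows that most vertices of the graph in
Lemma~\ref{lem:dp} are not needed. Restricting attention to a few possible
prefixes is also the principle behind the subexponential algorithms for
tournaments in~\cite{Feige,KS,FP}.

\begin{cor}\label{cor:fast}
For fixed $\be$ and $\ga$, NSWR can be solved with probability at least
$1-n^{-\be}$ in time $n^{2+o(1)}$, using $O(n\log n)$ comparisons.
\end{cor}

\begin{proof}
Consider the algorithm and the event of the last proof, and let
$\kappa=\ga^{-1}\sqrt{4\la D+L}=O(\sqrt{\log n})$. By~\eqref{eq:cut} and
Lemma~\ref{lem:main}, each prefix of an optimal ordering of $S_{k-1}$ or $S_k$
has symmetric difference at most $2\kappa$ with the true prefix of the same
size. Inserting $a_k$ into $\si_{k-1}$ raises this bound to at most $2\kappa+2$
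for $\rho$. So each prefix of an optimal ordering of $S_k$ differs from the
corresponding prefix of $\rho$ in at most $4\kappa+2$ items.

We may therefore keep only the admissible sets with this property. An
admissible set of a given size can differ from the prefix of $\rho$ only in
$8D$ specified items, so we keep at most
\[
(n+1)(8D+1)^{4\kappa+2}=n\,e^{O(\sqrt{\log n}\,\log\log n)}=n^{1+o(1)}
\]
sets. Each is described by its size and the list of differing items, and can be
generated and processed in time $(\log n)^{O(1)}$. Each of the $n$ stages,
including its search, thus takes time $n^{1+o(1)}$.
\end{proof}

\end{document}
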